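\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ND}{\mbox{\tt NAME-DROPPER}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Exp}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Tight Bound for Resource Discovery with Name-Dropper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the running time of \ND, the resource discovery protocol of Harchol-Balter, Leighton, and Lewin (PODC 1999), in which every node repeatedly sends all the addresses it knows to a random node that it knows.
We prove that, starting from any weakly connected knowledge graph, all $n$ nodes learn all addresses within $O(\log n)$ rounds with high probability.
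The previous bound was $O(\log^2 n)$.
The new bound is tight on every initial graph with at most $n^{2-\epsilon}$ arcs, and it remains valid when messages are lost at random or an adversary inserts addresses.
The proof builds on an argument of Giakkoupis for rumor spreading, which says that an informed set keeps growing until the reciprocals of its degrees add up to a constant.
\end{abstract}

\section{Introduction}

In the \emph{resource discovery} problem, $n$ nodes wish to learn each other's addresses, or \emph{names}.
Every node has a list of the names it knows, its own included, and can contact only the nodes on that list.
The lists define a directed \emph{knowledge graph}, with an arc from $u$ to each other node that $u$ knows.
The only assumption is that this graph is weakly connected at the start.

Harchol-Balter, Leighton, and Lewin~\cite{HLL99} introduced the problem together with the following protocol, called \ND.
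In each synchronous round, every node picks a uniformly random other node from its list and sends it the whole list.
A node adds all the names it receives to its own list.
The protocol has no leaders, no phases, and no state apart from the lists.

They proved that after $O(\log^2 n)$ rounds everybody knows everybody, with high probability (w.h.p.).
In the other direction, $\Omega(\log n)$ rounds are needed in the worst case, because the number of nodes knowing a given name at most doubles in a round.
Later work obtained faster running times by designing more structured algorithms.
For \ND{} itself, to our knowledge, the gap between $\log n$ and $\log^2 n$ has remained open.

The protocol is a form of push rumor spreading in which each name is a rumor, and rumor spreading on a fixed undirected graph is well understood~\cite{Gia11,Gia14}.
Those results do not apply here, for two reasons.
The knowledge graph is directed and is created by the process itself, so the usual time-reversal symmetry between push and pull is lost.
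Also, learning new names can get in the way: a node that receives a long list becomes unlikely to contact any particular node that it knew before.

\paragraph{Our Contribution.}

We close the gap.

\begin{theorem}
\label{thm:main}
For every constant $\beta>0$ there is a constant $c$ such that the following holds.
From any weakly connected knowledge graph on $n\geq 2$ nodes, with probability at least $1-n^{-\beta}$, every node knows all $n$ names after $c\log n$ rounds of \ND.
\end{theorem}

Hence discovery is complete after $O(n\log n)$ connections and $O(n^2\log n)$ transmitted names, w.h.p.
Both bounds improve those of~\cite{HLL99} by a factor of $\log n$.

The analysis in~\cite{HLL99} halves the length of a path once every $O(\log n)$ rounds.
A single halving can really take this long, since the shortcut around a node may at first be known to that node alone.
We replace the nodes of the path by sets of nodes, called \emph{blocks}, so that the shortcut around a block of size $k$ starts out known to $\Omega(k)$ nodes.
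Our core lemma says that if this shortcut takes about $\tau$ rounds, then one can also replace the block by a new one of size $2^{\Omega(\tau)}k$.
Delays are thus paid for by the growth of blocks, and no block can grow beyond $n$.
A slow shortcut also holds up the two adjacent blocks.
We account for this with a potential function in which a block receives partial credit for the growth of its neighbors.

All the probabilistic input comes from an idea in Giakkoupis's analysis of rumor spreading with vertex expansion~\cite[Claim~6]{Gia14}.
A set of informed nodes grows by a constant factor per round until the sum of the reciprocals of its degrees is $\Omega(1)$, and at that point it is likely to hit any target adjacent to all its members.
This argument looks at one round only, so it survives when the graph is directed and changing.
A form of the same dichotomy, for the nodes that know two given names, is already present in~\cite{HLL99}.
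The potential function in~\cite{Gia14}, which gives half credit to the neighbors of informed nodes, also suggested ours.

Theorem~\ref{thm:main} has two complements, proved in Appendix~\ref{sec:complements}.
\begin{enumerate}
\item\label{res:lower}
If the initial graph has $m$ arcs, then at least $\log\frac{n}{1+m/n}$ rounds are needed.
So for constant $\epsilon>0$, the running time is $\Theta(\log n)$ w.h.p.\ on \emph{every} weakly connected graph with at most $n^{2-\epsilon}$ arcs.
\item\label{res:robust}
The upper bound still holds if an adaptive adversary may add arbitrary names to arbitrary lists after each round.
In particular, it holds when the contacted node replies with its own list.
It also holds if each message is lost independently with a constant probability less than 1.
\end{enumerate}

\paragraph{Related Work.}

Law and Siu~\cite{LS00} gave a randomized $O(\log n)$-round algorithm for strongly connected graphs.
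Kutten, Peleg, and Vishkin~\cite{KPV03} gave a deterministic $O(\log n)$-round algorithm for weakly connected graphs, and Abraham and Dolev~\cite{AD03} studied the asynchronous problem.
Haeupler and Malkhi~\cite{HM15} achieved $O(\log D\cdot\log\log n)$ rounds for graphs of strong diameter $D$.
These algorithms organize the nodes into clusters with leaders, and they give no bound for \ND.
Our result shows that logarithmic time is reached without any such organization.

With short messages, Haeupler et al.~\cite{HPPRS16} analyzed gossip processes in which a node passes on a single name at a time, and G\"otte et al.~\cite{GHSW21} constructed low-diameter overlays in $O(\log n)$ rounds.
Shrinking a path by repeatedly splicing out non-adjacent elements, as we do in the analysis, is a standard device in parallel computing~\cite{MR85}.

\section{Notation}
\label{sec:notation}

Let $V$ be the set of nodes, $n=|V|\geq2$, and identify each node with its name.
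The list of $u$ at time $t$, that is, after $t$ rounds, is $\Gamma_t(u)\ni u$.
In round $t+1$, each node $u$ with $|\Gamma_t(u)|\geq 2$ independently picks a uniformly random node of $\Gamma_t(u)-\{u\}$ and sends it $\Gamma_t(u)$.
Probabilities concerning a round are conditional on the entire history before that round.
Logarithms are to base 2, and $\log^+x=\max\{0,\log x\}$.

A \emph{property} is a family $\cA$ of subsets of $V$ that is closed under taking supersets.
Node $u$ \emph{has} $\cA$ at time $t$ if $\Gamma_t(u)\in\cA$, and $\cA_t$ denotes the set of such nodes.
A node never loses a property, and it acquires every property of a node whose list it receives.
For a name $z$, we write $\cA[z]$ for the property consisting of the sets in $\cA$ that contain $z$.

An \emph{item} is a pair $(\cA,z)$ of a property and a node.
Its \emph{carriers} at time $t$ are the nodes of $\cA[z]_t$, and it is \emph{delivered} at time $t$ if $z\in\cA_t$.

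\section{Warm-up: Two Names on One List Meet Quickly}
\label{sec:warmup}

The following statement is essentially the main lemma of~\cite{HLL99}.
We derive it from the one-round estimate that underlies the whole paper.

\begin{theorem}
\label{thm:warmup}
Let $\beta>0$ be a constant.
If at some time a list contains both $p$ and $q$, then $p$ knows $q$ after $O(\log n)$ further rounds, with probability at least $1-n^{-\beta}$.
\end{theorem}

The idea is to look at the sum of the reciprocals of the carriers' degrees.
If it is large, some carrier is likely to contact the target.
If it is small, the carriers rarely contact each other or the same node, so their number grows.
The second computation is the one from~\cite[Claim~6]{Gia14}.

\begin{lemma}
\label{lem:round}
Suppose that at time $t$ the item $(\cA,z)$ is undelivered and has a non-empty set $A$ of carriers.
Then at least one of the following holds.
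\begin{enumerate}[(i)]
\item With probability at least $1/5$, the item is delivered at time $t+1$.
\item At least half of the nodes in $A$ have lists of size at least $2|A|$, and with probability at least $1/5$ the item has at least $\frac54|A|$ carriers at time $t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in A$ let $d(u)=|\Gamma_t(u)|-1$.
We have $z\in\Gamma_t(u)-\{u\}$, so $d(u)\geq1$.
Put $H=\sum_{u\in A}1/d(u)$.
If $H\geq1/4$, then some carrier picks $z$ with probability at least $1-e^{-1/4}>1/5$, and (i) holds.

Suppose that $H<1/4$.
Then fewer than half of the carriers have $d(u)<2|A|$, which gives the first part of~(ii).
Let $\xi$ be the number of carriers that pick a node outside $A$ that no other carrier picks.
Carrier $u$ picks a node outside $A$ with probability at least $1-|A|/d(u)$.
Given its choice, no other carrier makes the same choice with probability at least $1-H$.
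Therefore
\[
    \Exp[\xi]\geq\sum_{u\in A}\Big(1-\frac{|A|}{d(u)}\Big)(1-H)=|A|(1-H)^2\geq\frac9{16}|A|.
\]
As $\xi\leq|A|$, we get $\Pr(\xi\geq|A|/4)\geq 9/16-1/4>1/5$.
The $\xi$ recipients are distinct new carriers.
\end{proof}

For Theorem~\ref{thm:warmup}, apply the lemma to the item $(\cA,p)$, where $\cA$ is the property of containing $q$.
Until the item is delivered, each round has probability at least $1/5$ of delivering it or multiplying its number of carriers by at least $5/4$.
The latter can happen at most $\log_{5/4}n$ times, and a Chernoff bound completes the proof.

Applying Theorem~\ref{thm:warmup} $O(\log n)$ times gives the $O(\log^2 n)$ bound.
The theorem itself cannot be improved.
For two equal cliques sharing one node, the number of lists containing unshared names from both cliques starts at one and at most doubles in each round.
A better bound for the protocol must therefore be amortized.

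\section{Bound for Weakly Connected Graphs}
\label{sec:main}

We now turn to Theorem~\ref{thm:main}.
Fix two nodes $p$ and $q$.
We maintain a chain of blocks from $\{p\}$ to $\{q\}$, in which consecutive blocks are \emph{linked}, meaning that most of their nodes know most of their names.
Initially the chain is a path of singletons.
When no block is left between $\{p\}$ and $\{q\}$, node $p$ knows $q$.

The chain is modified by \emph{bypassing} blocks.
A quick bypass lets us delete its block, and a slow one lets us replace the block by a much larger one.
Bypasses at consecutive blocks cannot run at the same time, so they have to be scheduled.
Blocks, bypasses, and the schedule exist only in the analysis.
They are determined by the history of the process and have no influence on it.

Section~\ref{sec:blocks} defines blocks and links.
Section~\ref{sec:bypass} proves the core lemma on bypasses, and Section~\ref{sec:chain} gives the schedule and its potential function.
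Theorem~\ref{thm:main} is deduced in Section~\ref{sec:finish}.

\subsection{Blocks and Links}
\label{sec:blocks}

\begin{definition}
A \emph{block} is a non-empty set of nodes.
A node \emph{holds} a block $Z$ if it knows at least $\frac9{10}|Z|$ names of $Z$.
Blocks $Z$ and $Z'$ are \emph{linked} if at least $2/3$ of the nodes of $Z$ hold both $Z$ and $Z'$, and so do at least $2/3$ of the nodes of $Z'$.
\end{definition}

Blocks may overlap.
Holding a given block is a property, so linked blocks stay linked.
Two singletons are linked exactly when the two nodes know each other.

\begin{claim}
\label{clm:count}
Let $A$ be a non-empty set of nodes that all hold a block $T$.
Then at least $\frac45|T|$ names of $T$ are each known to at least half of $A$, and at least $\frac7{10}|T|$ names of $T$ are each known to at least $2/3$ of $A$.
\end{claim}

\begin{proof}
There are at most $|A||T|/10$ pairs $(u,z)\in A\times T$ such that $u$ does not know $z$.
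A name that fails the first condition is in more than $|A|/2$ of these pairs, and one that fails the second is in more than $|A|/3$.
\end{proof}

\subsection{Bypassing a Block}
\label{sec:bypass}

The next lemma is the main step of the proof.

\begin{lemma}
\label{lem:bypass}
There is an absolute constant $C\geq1$ for which the following holds.
Suppose that at some time a block $Z$ of size $k$ is linked to blocks $X$ and $Y$.
Then there is a procedure, called a \emph{bypass} of $Z$, that observes the process from that time on, marks some rounds as \emph{productive}, and finishes by outputting a block $W$, such that:
\begin{enumerate}[(a)]
\item Until it finishes, each round is productive with probability at least $1/9$.
\item When it finishes, every two of $X$, $Y$, and $W$ are linked, and the number of productive rounds is at most $C\big(1+\log^+(|W|/k)\big)$.
\item At all times, the number of productive rounds so far is at most $C\log(2n)$.
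\end{enumerate}
\end{lemma}

Throughout this subsection, $\cF$ is the property of holding all three of $X$, $Z$, and $Y$.
The \emph{width} $M_t$ is the largest integer $M$ such that at least $M$ nodes of $\cF_t$ have lists of size at least $M$.
It is non-decreasing and at most $n$.
The two links imply that at least $k/3$ nodes of $Z$ have $\cF$ at the start.
Their lists have size at least $9k/10$, so
\begin{equation}
\label{eq:width}
    M_t\geq k/3.
\end{equation}

Here is the plan.
By Lemma~\ref{lem:round}, deliveries can be slow only if the width becomes large.
A large width provides many long lists, but these may have few names in common, whereas we need a single large block held by many nodes.
To get one, we use the nodes of $Z$ as collection points, which is possible because all those lists contain most of $Z$.
The fewer names the lists share, the longer the collection takes, but the larger the resulting block is.

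\subsubsection{Delivery Tasks}

A \emph{task of strength} $a>0$ is a non-empty collection of items $(\cA,z)$ with $\cA\subseteq\cF$, each of which has at least $a$ carriers when the task starts.
The task is \emph{complete} once at least $19/20$ of its items are delivered.

An item that is undelivered at time $t$ \emph{advances} in round $t+1$ if it is delivered at time $t+1$, or if it has at most $2M_t$ carriers at time $t$ and their number grows by a factor of at least $5/4$.
A round is \emph{productive} if the task is incomplete at its beginning and at least a tenth of the undelivered items advance.

\begin{claim}
\label{clm:task}
While a task of strength $a$ is incomplete, each round is productive with probability at least $1/9$.
The number of its productive rounds up to time $t$ is at most $200\big(2+4\log^+(2M_t/a)\big)$.
\end{claim}

\begin{proof}
All carriers have $\cF$, so in case~(ii) of Lemma~\ref{lem:round} we have $M_t\geq|A|/2$.
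Thus in both cases an undelivered item advances with probability at least $1/5$.
The fraction of undelivered items that advance lies in $[0,1]$ and has expectation at least $1/5$.
It is therefore at least $1/10$ with probability at least $(1/5-1/10)/(9/10)=1/9$.

An item advances by delivery at most once.
If its $j$-th advance by growth occurs by time $t$, then $a(5/4)^{j-1}\leq2M_t$.
So each item advances at most $2+4\log^+(2M_t/a)$ times up to time $t$.
In every productive round, at least $1/200$ of all the items advance.
\end{proof}

\subsubsection{A Single Attempt}

A bypass consists of one or more \emph{attempts}.
An attempt runs five tasks in sequence, each starting when the previous one is complete.
Its productive rounds are those of its tasks.

\medskip\noindent\textbf{Step 1: Choosing candidates.}
Let $M$ be the width when the attempt starts.
Choose $M$ nodes that have $\cF$ and lists of size at least $M$, and choose exactly $M$ names from each of these lists.
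Let $U_a$ be the set of names that are chosen at least $a$ times.
Then $\sum_{a=1}^M|U_a|=M^2$, while $\sum_{a=1}^Ma^{-1/2}\leq2\sqrt M$.
Hence there is some $a\in\{1,\dots,M\}$ with $|U_a|\geq M^{3/2}/(2\sqrt a)$.
Fix such an $a$ and let $U=U_a$.
We have
\begin{equation}
\label{eq:U}
    |U|\geq M/2
    \qquad\text{and}\qquad
    a\geq\frac{M^3}{4|U|^2},
\end{equation}
and for every $w\in U$ at least $a$ nodes have $\cF[w]$.

\medskip\noindent\textbf{Step 2: Collecting the candidates.}
For $w\in U$, let $Z_w$ be the set of names in $Z$ known to at least half of the nodes that currently have $\cF[w]$.
By Claim~\ref{clm:count}, $|Z_w|\geq4k/5$.
Run the task with items $(\cF[w],z)$, for $w\in U$ and $z\in Z_w$.
It has strength $a/2$.

When it is complete, there are at least $\frac{19}{25}|U|k$ pairs $(w,z)\in U\times Z$ such that $z$ has $\cF[w]$.
Let $W$ be the set of $w\in U$ for which at least $k/2$ nodes of $Z$ have $\cF[w]$.
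Then $\frac{19}{25}|U|k\leq|W|k+(|U|-|W|)k/2$, and so
\begin{equation}
\label{eq:W}
    |W|\geq|U|/2.
\end{equation}

\medskip\noindent\textbf{Step 3: Filling the gaps.}
At this point each node of $Z$ might still miss more than a tenth of $W$, so we make a second pass.
Let $B$ be the set of nodes of $Z$ that currently have $\cF$, and let $Z^\ast$ be the set of names in $Z$ known to at least $2/3$ of $B$.
By Claim~\ref{clm:count}, $|Z^\ast|\geq7k/10$.
For $w\in W$ and $z\in Z^\ast$, at least $k/2$ nodes of $B$ have $\cF[w]$, and at most $k/3$ nodes of $B$ do not know $z$.
So the items $(\cF[w],z)$, for $w\in W$ and $z\in Z^\ast$, form a task of strength $k/6$, which we run.

When it is complete, at most $|W||Z^\ast|/20$ of its items are undelivered.
Thus at least half of the nodes $z\in Z^\ast$ are the target of at most $|W|/10$ undelivered items.
These nodes have $\cF$ and hold $W$.
Let $\cG\subseteq\cF$ be the property of holding $X$, $Z$, $Y$, and $W$.
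We have shown that at least $7k/20\geq k/3$ nodes now have $\cG$.

\medskip\noindent\textbf{Step 4: Establishing the links.}
For $T=W$, $T=X$, and $T=Y$ in turn, run the task with items $(\cG,z)$, where $z$ ranges over the names in $T$ known to at least half of the nodes that currently have $\cG$.
Each of these tasks has strength $k/6$.
By Claim~\ref{clm:count}, when the task for $T$ is complete, at least $\frac{19}{25}|T|>\frac23|T|$ nodes of $T$ have $\cG$.
So at the end of the attempt, every two of $X$, $Y$, and $W$ are linked.

\medskip
To measure the cost of the attempt, define $L(x)=\log(12x/k)$ and $\ell=L(|U|)$.
From~\eqref{eq:width} and~\eqref{eq:U} we get
\begin{equation}
\label{eq:ell}
    \ell\geq L(M)-1\geq1.
\end{equation}

\begin{claim}
\label{clm:attempt}
For an absolute constant $C_1$, the attempt has at most $C_1\big(L(M_t)+\ell\big)$ productive rounds up to time $t$.
\end{claim}

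\begin{proof}
By~\eqref{eq:width} and~\eqref{eq:U},
\[
    \frac ka\leq\frac{4k|U|^2}{M^3}\leq\frac{108|U|^2}{k^2}\leq2^{2\ell}.
\]
For the task of Step~2, the logarithm in Claim~\ref{clm:task} is thus $\log^+(4M_t/a)\leq L(M_t)+2\ell$.
For each of the other four tasks it is $\log^+(12M_t/k)=L(M_t)$.
The additive constants are absorbed because $\ell\geq1$.
\end{proof}

\subsubsection{Finishing the Proof of Lemma~\ref{lem:bypass}}

If an attempt ends at a time $t$ with $L(M_t)\leq3\ell$, then the bypass finishes and outputs the block $W$ of that attempt.
Otherwise a new attempt starts at once.

Let $\ell_j$ be the value of $\ell$ in the $j$-th attempt.
Suppose that attempt $j$ ends at time $t$ and is not the last one.
Applying~\eqref{eq:ell} to attempt $j+1$ gives
\[
    \ell_{j+1}\geq L(M_t)-1>3\ell_j-1\geq2\ell_j
    \qquad\text{and}\qquad
    L(M_t)\leq\ell_{j+1}+1\leq2\ell_{j+1}.
\]
In particular, there are finitely many attempts.
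So at the beginning of every round an unfinished bypass is running an incomplete task, and~(a) follows from Claim~\ref{clm:task}.

The same inequalities and Claim~\ref{clm:attempt} show that attempt $j$ has at most $3C_1\ell_{j+1}$ productive rounds.
Hence, at any time $t$ during attempt $J$, the total number of productive rounds is at most
\[
    3C_1\sum_{j<J}\ell_{j+1}+C_1\big(L(M_t)+\ell_J\big)
    \leq C_1\big(7\ell_J+L(M_t)\big).
\]
This is at most $8C_1L(n)\leq24C_1\log(2n)$.
When the bypass finishes it is at most $10C_1\ell_J$, and~\eqref{eq:W} gives $\ell_J\leq\log(24|W|/k)\leq5+\log^+(|W|/k)$.
The required links were established in Step~4.
Thus (b) and~(c) hold with $C=50C_1$.

\subsection{Contracting a Chain}
\label{sec:chain}

Let $s=\lceil4C\rceil$ and $R=36s$.
A \emph{phase} consists of $R$ consecutive rounds.

\begin{lemma}
\label{lem:chain}
Suppose that at some time there is a sequence of distinct nodes from $p$ to $q$ in which consecutive nodes know each other.
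Then the probability that $p$ does not know $q$ after $j$ further phases is at most $n^3(1-1/150)^j$.
\end{lemma}

A \emph{chain} is a sequence of blocks that starts with $\{p\}$, ends with $\{q\}$, and has consecutive blocks linked.
Its interior positions are called \emph{elements}, and two elements are \emph{neighbors} if they are consecutive.
The two end blocks are not elements and never change.
Each element $i$ carries an integer \emph{counter} $x_i$.
We begin with the chain of singletons given by the hypothesis, with all counters equal to 0.

A counter records the time that its element has spent on slow bypasses, and Lemma~\ref{lem:bypass} will keep it below $2\log n$.
It would be natural to use $\sum_i2^{-x_i}$ as a potential.
However, this sum may be dominated by an element with a small counter that is waiting for a neighbor's bypass to finish.
We therefore let each element share in the counters of higher neighbors.

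\subsubsection{Smoothed Counters}

\begin{definition}
The \emph{values} $y_i$ of the elements are the solution of
\begin{equation}
\label{eq:value}
    y_i=\max_S\ \frac{x_i+\sum_{j\in S}y_j}{1+|S|},
\end{equation}
where $S$ ranges over all sets of neighbors of $i$, including the empty set.
An element is a \emph{peak} if it has at least one neighbor and its value is strictly larger than that of each neighbor.
\end{definition}

Write~\eqref{eq:value} as $y=\Lambda(y)$.
The map $\Lambda$ is monotone, and it is a contraction with ratio $2/3$ in the maximum norm, because $|S|\leq2$.
So the solution exists, is unique, and is the limit of the iterates of $\Lambda$ from any starting vector.
Consequently $g\leq\Lambda(g)$ implies $g\leq y$, and $g\geq\Lambda(g)$ implies $g\geq y$.
Taking $S=\emptyset$, and comparing with a constant vector, we get
\begin{equation}
\label{eq:range}
    x_i\leq y_i\leq\max_jx_j.
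\end{equation}
Equation~\eqref{eq:value} is equivalent to
$\max_S\big(x_i-y_i+\sum_{j\in S}(y_j-y_i)\big)=0$, with the same maximizers.
Thus the maximum is attained by any $S$ that contains every neighbor of value larger than $y_i$ and none of value smaller than $y_i$.

\begin{claim}
\label{clm:update}
Let $D$ and $I$ be disjoint sets of elements such that $D$ contains no peak and no two elements of $D\cup I$ are neighbors.
Delete the elements of $D$, add $1$ to the counters of the elements of $I$, and let $y'$ denote the new values.
Then for every $i\notin D$:
\begin{enumerate}[(i)]
\item $y'_i\geq y_i$;
\item if $i\in I$, then $y'_i\geq y_i+1/3$;
\item if $i$ has a neighbor $j\in I$ with $y_j\geq y_i$, then $y'_i\geq y_i+1/9$.
\end{enumerate}
\end{claim}

\begin{proof}
For $i\notin D$, let $S_i$ consist of the neighbors of $i$ of value larger than $y_i$, together with those in $I$ of value equal to $y_i$.
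This set attains the maximum in~\eqref{eq:value}.

Consider $j\in S_i\cap D$.
Since $y_j>y_i$ and $j$ is not a peak, $j$ has a second neighbor $j'$ with $y_{j'}\geq y_j$.
This element is not deleted, and it becomes a neighbor of $i$.
Replacing each such $j$ by $j'$ turns $S_i$ into a set $S'_i$ of neighbors of $i$ in the new chain, with
\[
    \frac{x_i+\sum_{j\in S'_i}y_j}{1+|S'_i|}\geq y_i.
\]
So the old values of the surviving elements satisfy $y\leq\Lambda'(y)$, where $\Lambda'$ is the map of the new chain.
This proves~(i).

Now use $S'_i$ in the new equation for $y'_i$, and write $x'$ for the new counters.
We obtain
\[
    y'_i-y_i\geq\frac13\Big((x'_i-x_i)+\sum_{j\in S'_i}(y'_j-y_j)\Big),
\]
where all terms on the right are non-negative.
This gives~(ii).
In the situation of~(iii) we have $j\in S'_i$, so~(iii) follows from~(ii).
\end{proof}

\subsubsection{The Schedule}

An element is \emph{active} if a bypass of its block is in progress, with the two adjacent blocks of the chain as $X$ and $Y$.
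Initially no element is active.
Each phase proceeds as follows.
\begin{enumerate}
\item
The elements that are still active from the previous phase are called \emph{old}.
Scan all elements in non-decreasing order of value.
Start a bypass at each element that, when scanned, is inactive, is not a peak, and has no active neighbor.
These elements are called \emph{new}.
\item
Observe $R$ rounds.
An active element \emph{succeeds} if during these rounds its bypass finishes or has at least $s$ productive rounds.
\item
Delete every new element whose bypass has finished.
Add 1 to the counter of every other element that succeeded.
\item
If an old element's bypass has finished, replace its block by the output $W$ and make it inactive.
If a new element did not succeed, abandon its bypass and make it inactive.
All other surviving active elements remain active.
\end{enumerate}

Two neighbors are never active together, and only active elements are deleted or have their blocks replaced.
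So the blocks adjacent to an active element do not change during its bypass.
By Lemma~\ref{lem:bypass}(b), the sequence remains a chain.

\begin{claim}
\label{clm:success}
In each phase, each active element succeeds with probability at least $1/2$, conditional on the history before the phase.
\end{claim}

\begin{proof}
Count the rounds after the end of the bypass as productive.
By Lemma~\ref{lem:bypass}(a), the number of productive rounds in the phase then dominates a binomial variable with parameters $36s$ and $1/9$.
This variable has mean $4s$ and variance at most $4s$.
By Chebyshev's inequality, it is below $s$ with probability at most $4/(9s)<1/2$.
\end{proof}

\begin{claim}
\label{clm:bounded}
At the end of each phase, all counters are at most $2\log n$.
\end{claim}

\begin{proof}
We show by induction that an inactive element with block $Z$ has counter at most $\log|Z|$.
This is true initially, and an abandoned bypass changes nothing.

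Consider an old element whose bypass of a block of size $k$ finishes, with $N$ productive rounds in total.
In its first phase it succeeded without finishing, so $N\geq s\geq4C$.
During the bypass its counter has increased by at most $N/s+1\leq2N/s$.
By Lemma~\ref{lem:bypass}(b),
\[
    \log^+(|W|/k)\geq\frac NC-1\geq\frac N{2C}\geq\frac{2N}s>0.
\]
So the new counter is at most $\log k+\log(|W|/k)=\log|W|$, as required.

Finally, an element whose bypass is unfinished had counter at most $\log n$ when the bypass began.
Each increment since then accounts for at least $s$ productive rounds.
By Lemma~\ref{lem:bypass}(c), its counter is at most $\log n+\frac14\log(2n)\leq2\log n$.
\end{proof}

\subsubsection{Finishing the Proof of Lemma~\ref{lem:chain}}

Define the potential
\[
    \Psi=\sum_i2^{-y_i},
\]
where the sum is over all elements of the chain.

\begin{claim}
\label{clm:drop}
If $\Psi$ and $\Psi'$ are the potentials before and after a phase, then $\Exp[\Psi']\leq(1-1/150)\Psi$, conditional on the history before the phase.
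\end{claim}

\begin{proof}
Consider the chain just after the scan.
Call an element $i$ \emph{good} if it is active or has an old neighbor $j$ with $y_j\geq y_i$.
We first show that every element $i$ is within distance 2 of a good element of value at most $y_i$.

Suppose that $i$ is neither good nor a peak.
It is inactive, so it had an active neighbor $j$ when it was scanned.
If $j$ is old, then $y_j<y_i$, because $i$ is not good.
If $j$ is new, then $j$ was scanned earlier, so $y_j\leq y_i$.
In both cases $j$ is good.
Suppose next that $i$ is a peak.
Then it has a neighbor of smaller value, and this neighbor is not a peak.
So either the neighbor is good, or the previous case applies to it.

At most five elements lie within distance 2 of any given one.
Therefore the good elements contribute at least $\Psi/5$ to the potential.

The update at the end of the phase is of the form considered in Claim~\ref{clm:update}, since only active elements are affected and new elements are not peaks.
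Hence no term of $\Psi$ increases.
If a good element is active and succeeds, then it is deleted or its value rises by at least $1/3$.
If it is inactive and its old neighbor $j$ with $y_j\geq y_i$ succeeds, then the counter of $j$ is incremented, and $y_i$ rises by at least $1/9$.
By Claim~\ref{clm:success}, each good term thus loses at least a fraction $1-2^{-1/9}$ of itself with probability at least $1/2$.
We conclude that
\[
    \Psi-\Exp[\Psi']\geq\frac12\big(1-2^{-1/9}\big)\frac\Psi5\geq\frac\Psi{150}.
    \qedhere
\]
\end{proof}

Initially $\Psi\leq n$.
As long as the chain has an element, Claim~\ref{clm:bounded} and~\eqref{eq:range} give $\Psi\geq n^{-2}$.
By Claim~\ref{clm:drop} and Markov's inequality, the probability that an element remains after $j$ phases is at most $n^3(1-1/150)^j$.
Once none remains, $\{p\}$ and $\{q\}$ are linked, so $p$ knows $q$.
Lemma~\ref{lem:chain} follows.

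\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:finish}

The two ends of an initial arc appear together on a list at time 0.
Apply Theorem~\ref{thm:warmup} with exponent $\beta+3$ and take a union bound over the arcs.
This shows that at some fixed time $t_0=O(\log n)$, with probability at least $1-n^{-\beta-1}$, the two ends of every initial arc know each other.

Condition on any history up to time $t_0$ for which this holds.
The initial graph is weakly connected, so Lemma~\ref{lem:chain} applies to every ordered pair $(p,q)$ of distinct nodes.
After $j=\lceil150(\beta+6)\ln n\rceil$ phases, the probability that $p$ does not know $q$ is at most $n^{-\beta-3}$.
A union bound over the pairs shows that all lists are complete at time $t_0+jR=O(\log n)$, with overall failure probability at most $2n^{-\beta-1}\leq n^{-\beta}$.

\appendix

\section{Tightness and Robustness}
\label{sec:complements}

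\subsection{Proof of Result~\ref{res:lower}}

If the initial graph has $m$ arcs, then the lists have total size $n+m$.
So some name is on at most $1+m/n$ lists.
Every node sends at most one message per round, and hence after $t$ rounds this name is on at most $2^t(1+m/n)$ lists.
It cannot be on all $n$ lists unless $t\geq\log\frac n{1+m/n}$.
For $m\leq n^{2-\epsilon}$ with $0<\epsilon\leq1$, this bound is at least $\epsilon\log n-1$.

\subsection{Proof of Result~\ref{res:robust}}

The proof of Theorem~\ref{thm:main} uses only two facts about the process: lists never shrink, and Lemma~\ref{lem:round} holds conditional on any history.
Both remain true if extra names are added at the end of a round, even when the additions depend on that round's random choices.
This is because an addition cannot undo a delivery or remove a carrier.
The theorem therefore holds against such an adversary with the same constants.

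Suppose now that each message arrives independently with a constant probability $\theta>0$.
In the case $H\geq1/4$ of Lemma~\ref{lem:round}, the delivery probability is at least $1-e^{-\theta/4}\geq\theta/5$.
In the case $H<1/4$, count in $\xi$ only the messages that arrive.
Then $\Exp[\xi]\geq\frac{9\theta}{16}|A|$, and so $\Pr(\xi\geq\theta|A|/4)\geq\theta/5$.
Thus the lemma holds with $\theta/5$ in place of $1/5$ and $1+\theta/4$ in place of $5/4$, and Theorem~\ref{thm:warmup} follows as before.

Use the factor $1+\theta/4$ in the definition of an advance, and call a round productive if at least a fraction $\theta/10$ of the undelivered items advance.
Each round of an incomplete task is then productive with probability at least $\theta/10$, and the bound in Claim~\ref{clm:task} changes by a factor that depends only on $\theta$.
The rest of the proof applies with $C$ depending on $\theta$ and with phases of length $R=\lceil40s/\theta\rceil$.

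\end{document}
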